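\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}
\DeclareMathOperator{\dimm}{dim_M}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udim}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldim}{\underline{dim}_{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Sharp constants for porous sets and measures]
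{Sharp constants in dimension estimates for porous sets and measures in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that balls of small radius $r$ in a metric space have measure between $ar^s$ and $br^s$. We show that $\roo$-porous sets and measures have packing dimension at most $s-(1-o(1))s\frac ab\roo^s$ as $\roo\to0$, and that no larger absolute constant can replace the coefficient $1$. For mean porous measures and $s\ge1$ we obtain a bound whose constant is independent of $s$, answering two questions of Shmerkin. For doubling measures we remove the logarithm from an estimate of J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Rogovin and Suomala and prove its Hausdorff dimension version, answering two of their questions. Finally, the supremum of the dimensions of $\roo$-porous sets in an $n$-dimensional normed space is $n-(\gamma+o(1))\roo^n$, where $n\theta\le\gamma\le en\theta$ and $\theta$ is the covering density of the unit ball.
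\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims: to find the size of the constant in the dimension estimate for sets and measures of small porosity, and to show that the estimate keeps its full strength when regularity of the ambient measure is weakened to doubling. The terminology is explained in Section 2.

A $\roo$-porous subset of $\R^n$ has packing dimension at most $n-c_n\roo^n$, see \cite{MV,T}, and the power of $\roo$ cannot be improved \cite{KR}. J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Rogovin and Suomala \cite[Theorem 4.7]{J} proved the bound $s-c\roo^s$ in spaces carrying an $s$-regular measure $\mu$, with an unspecified $c$ depending on $s$ and on the regularity constants $a_\mu$ and $b_\mu$. K\"aenm\"aki, Rajala and Suomala \cite{KRS} extended this to porous measures. In $\R^n$, Shmerkin \cite{Sh} obtained the bound $n-c_np\roo^n$ for measures which are porous on a proportion $p$ of the dyadic scales. The explicit values of $c_n$ in \cite{KS} and \cite{Sh} are of the orders $8^{-n}n^{-n/2}$ and $16^{-n}n^{-n/2}$.

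Write $K=b_\mu/a_\mu$. We prove in Theorem \ref{thm:reg} that every $\roo$-porous set or measure $S$ satisfies
\begin{equation}\label{i1}
\dimp(S)\le s-e^{-6/\log(1/\roo)}\,\frac sK\Bigl(\frac\roo{1+\roo}\Bigr)^s .
\end{equation}
Thus the coefficient of $\roo^s$ tends to $s/K$ as $\roo\to0$. By Theorem \ref{thm:sharp}, this value is optimal within a factor $2.2$ for all $s>0$ and $K>3$, and within a factor tending to $1$ as $s,K\to\infty$. If $s\ge1$ and $S$ is porous only on a proportion $p$ of the dyadic scales, we get
\begin{equation}\label{i2}
\dimp(S)\le s-cK^{-1}p\roo^s
\end{equation}
with an absolute constant $c>0$. Shmerkin asked in \cite{Sh} whether his constant can be taken independent of the dimension, and whether his theorem holds in regular metric spaces. By \eqref{i2}, both answers are positive.

For a measure $\mu$ with doubling constant $2^t$, it is shown in \cite[Theorem 4.9]{J} that $\roo$-porous sets avoiding a fixed null set satisfy $\dimp(A)\le\dimp(X)-c(\log\frac1\roo)^{-1}\roo^t$. Two questions are left open in \cite[Remark 4.12]{J}: whether the logarithm is needed, and whether the Hausdorff dimension drops at all. Theorem \ref{thm:doub} settles them by giving, outside a fixed null set,
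\begin{equation}\label{i3}
\dimp(A)\le\dimp(X)-c\roo^t\quad\text{and}\quad\dimh(A)\le\dimh(X)-c\roo^t .
\end{equation}

In a normed space the first order term can be identified exactly. Theorem \ref{thm:norm} shows that the supremum of the dimensions of $\roo$-porous sets is $n-(\gamma+o(1))\roo^n$, where $\gamma$ is given by a covering problem. For the Euclidean norm, $\gamma$ lies between constant multiples of $n^2$ and $n^2\log n$.

As in \cite{KR} and \cite{J}, we show that the number of porous scales is exponentially integrable. The maximal function used there is replaced by a packing inequality for the holes and a moment computation, which loses nothing to first order.

Section 2 fixes the notation. In Section 3 we estimate measures of neighbourhoods, and in Section 4 we deduce \eqref{i1}--\eqref{i3}. Section 5 contains the examples showing sharpness, and Section 6 treats normed spaces.

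\section{Notation}

Throughout, $(X,d)$ is a separable metric space, $B(x,r)$ is a closed ball, and $F(r)=\{x:\dist(x,F)<r\}$. Measures are nonzero and Borel regular. The Hausdorff, packing and upper Minkowski dimensions are denoted by $\dimh$, $\dimp$ and $\dimm$. The upper and lower limits of $\log\nu(B(x,r))/\log r$ as $r\downarrow0$ are $\udim(\nu,x)$ and $\ldim(\nu,x)$, and $\dimp(\nu)$ is the $\nu$-essential supremum of the former.

Let $K\ge1$ and $t>0$. We call $\mu$ \emph{$(K,t)$-homogeneous} if, for some $r_\mu>0$,
\begin{equation}\label{hom}
0<\mu(B(x,R))\le K(R/r)^t\mu(B(x,r))<\infty
\end{equation}
whenever $x\in X$ and $0<r\le R<r_\mu$. A measure with doubling constant $c_\mu>1$ at small radii is $(c_\mu,\log_2c_\mu)$-homogeneous. We call $\mu$ \emph{$s$-regular} if $a_\mu r^s\le\mu(B(x,r))\le b_\mu r^s$ for $x\in X$ and $0<r<r_\mu$, with positive constants $a_\mu$ and $b_\mu$. Such a measure is $(b_\mu/a_\mu,s)$-homogeneous.

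The letter $\mu$ is reserved for the ambient measure. When we discuss the porosity of a second measure $\nu$, we assume, as in \cite{KRS}, that $\nu$ is finite on bounded sets and that $X$ is a doubling metric space. The latter is automatic if \eqref{hom} holds for all radii.

Let $\por(A,x,r)$ be the supremum of those $\roo\ge0$ for which some $y\in X$ satisfies $d(x,y)+\roo r\le r$ and $B(y,\roo r)\cap A=\emptyset$. Replacing the last condition by $\nu(B(y,\roo r))\le\xi\nu(B(x,r))$ defines $\por(\nu,x,r,\xi)$. From now on $0<\roo\le\frac12$. A set $A$ is \emph{$\roo$-porous} if $\liminf_{r\downarrow0}\por(A,x,r)\ge\roo$ for all $x\in A$. A measure $\nu$ is \emph{$\roo$-porous} if, for each $\xi>0$, we have $\liminf_{r\downarrow0}\por(\nu,x,r,\xi)\ge\roo$ for $\nu$-almost all $x$. Sets whose dimension is estimated are assumed nonempty.

\begin{definition}
Let $D>1$ and $0<p\le1$, and put $r_j=D^{-j}$. A set $A$ is \emph{mean $(\roo,p,D)$-porous} if, for all $\roo'<\roo$ and $x\in A$, the set $\{j\in\N:\por(A,x,r_j)>\roo'\}$ has lower density at least $p$. A measure $\nu$ is \emph{mean $(\roo,p,D)$-porous} if the same holds with $\por(\nu,x,r_j,\xi)$, for each $\xi>0$ and $\nu$-almost all $x$.
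\end{definition}

The case $D=2$ includes the mean porous sets and measures of \cite{Sh}. A $\roo$-porous set or measure is mean $(\roo,1,D)$-porous for every $D>1$.

Given $\roo$, $D$, a set $F\subset X$ and $j\in\mathbb Z$, write
\[
F^j=\{x\in F: d(x,y)\le(1-\roo)r_j\text{ and }\dist(y,F)\ge\roo r_j\text{ for some }y\in X\}.
\]
A point $x\in F$ with $\por(F,x,r_j)>\roo$ lies in $F^j$. We often use the fact that
\begin{equation}\label{her}
E\cap F^j\subset E^j\quad\text{whenever }E\subset F.
\end{equation}

\section{Measures of neighbourhoods}

In this section $\mu$ is $(K,t)$-homogeneous. The first lemma turns a packing inequality into exponential decay. Its proof follows the moment method familiar from Khas'minskii's lemma \cite{Kh}.

\begin{lemma}\label{lem:mom}
Let $F\subset X$, $R>0$, $G>0$ and $0<\eps\le1$. Suppose that
\begin{equation}\label{pack}
\log D\sum_{j:\,r_j\le R'}\mu\bigl(E^j(\eps r_j)\bigr)\le G\mu\bigl(E(R')\bigr)
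\end{equation}
for all $E\subset F$ and $0<R'\le R$. Let $0<\delta<(G+2\log(D/\eps))^{-1}$. If $r_k\le R$ and each point of $F$ lies in at least $\ell$ of the sets $F^j$ with $r_k\le r_j\le R$, then
\begin{equation}\label{decay}
\mu\bigl(F(\eps r_k)\bigr)\le CD^{-\delta\ell}\mu\bigl(F(R)\bigr),
\end{equation}
where $C$ depends only on $G$, $D$, $\eps$ and $\delta$.
\end{lemma}

\begin{proof}
Let $g$ be the least positive integer with $D^{-g}\le\eps$, so that $g\log D\le\log(D/\eps)$. Put $G'=G/\log D$ and $m=\lfloor\ell/(G'+2g)\rfloor$. Since $F(\eps r_k)\subset F(R)$, we may assume that $m\ge1$.

Consider the tuples $j_1<\dots<j_m$ with $r_{j_1}\le R$ whose gaps are at least $g$. We claim that the sum over these tuples satisfies
\begin{equation}\label{tuples}
\sum\mu\bigl((F^{j_1}\cap\dots\cap F^{j_m})(\eps r_{j_m})\bigr)\le(G')^m\mu\bigl(F(R)\bigr).
\end{equation}
For $m=1$ this is \eqref{pack}. For $m>1$, sum first over $j_m$, using \eqref{her} and \eqref{pack} with $E=F^{j_1}\cap\dots\cap F^{j_{m-1}}$ and $R'=\eps r_{j_{m-1}}$. The claim follows by induction.

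Given $x\in F$, choose $m$ of its $\ell$ indices one after another, at mutual distances at least $g$. Each choice excludes fewer than $2g$ indices. Hence each point of $F(\eps r_k)$ is counted in \eqref{tuples} at least $(\ell-2mg)^m/m!\ge(mG')^m/m!$ times. This gives $\mu(F(\eps r_k))\le m!\,m^{-m}\mu(F(R))$, and \eqref{decay} follows from $m!\,m^{-m}\le e\sqrt m\,e^{-m}$.
\end{proof}

\begin{definition}
A number $\delta>0$ is a \emph{decay exponent} for $(\roo,D)$ if there are $0<\eps\le1$ and $C$ such that \eqref{decay} holds for all $F\subset X$, all $0<R<r_\mu/4$, and all $k$ and $\ell$ as in Lemma \ref{lem:mom}. We let $\delta_\mu(\roo,D)$ be the supremum of the decay exponents for the pairs $(\roo',D)$ with $0<\roo'<\roo$.
\end{definition}

Our lower bounds for $\delta_\mu(\roo,D)$ are continuous in $\roo$, so in proving them we may work with $\roo$ in place of $\roo'$.

To verify \eqref{pack} we shrink the holes slightly. Fix $F$, $R$ and $0<\eps\le1$, and put $P=(1+\eps)/\roo$. For $r_j\le R$ and $x\in F^j$, choose $y$ as in the definition of $F^j$ and call $H(x,j)=B(y,r_j/P)$ a \emph{hole of scale $j$}. Then
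\[
H(x,j)\subset B(x,r_j)\cap F(R)\quad\text{and}\quad\dist(H(x,j),F)\ge\eps r_j/P.
\]
Consequently, if $H(x,j)$ meets a hole whose radius $u$ is at least its own, then
\begin{equation}\label{range}
\eps u\le r_j\le Pu.
\end{equation}
Going through the scales $j$ in increasing order, choose a maximal disjoint family of holes of scale $j$ which avoid all holes chosen earlier. We obtain countably many disjoint balls $H_i=B(y_i,u_i)\subset F(R)$ such that
\begin{equation}\label{vit}
\text{each }H(x,j)\text{ meets some }H_i\text{ with }\eps u_i\le r_j\le Pu_i.
\end{equation}

Define
\[
\omega(K,t,\roo)=e^{-6/\log(1/\roo)}\,\frac tK\Bigl(\frac\roo{1+\roo}\Bigr)^t,
\]
and note that $\omega(K,t,\roo)\ge e^{-9}(\frac23)^t\frac tK\roo^t$.

\begin{proposition}\label{prop:doub}
With $\omega=\omega(K,t,\roo)$, we have for all $D>1$
\[
\delta_\mu(\roo,D)\ge\bigl(D^t/\omega+2\log D\bigr)^{-1}\ge\tfrac13D^{-t}\omega.
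\]
\end{proposition}

\begin{proof}
Put $L=\log(1/\roo)$, $h=tL$ and $\eps=\roo^t=e^{-h}$. Let $F\subset X$ and $R<r_\mu/4$. By \eqref{vit}, the set $F^j(\eps r_j)$ is covered by the balls $B(y_i,(1+\eps)(r_j+u_i))$ with $\eps\le r_j/u_i\le P$. Such a ball has measure at most $K(1+\eps)^t(1+r_j/u_i)^t\mu(H_i)$. Summing first over $j$ and then over $i$, we see that \eqref{pack} holds with
\[
G=K(1+\eps)^tJ,\qquad J=\int_\eps^{DP}(1+v)^t\,\frac{dv}v.
\]

To estimate $J$, write
\[
\frac{(1+v)^t}v=(1+v)^{t-1}+\frac{(1+v)^t}{v(1+v)}.
\]
The last term is at most $(1+v)^{t-1}/L$ if $v\ge L$, and at most $(1+L)^t/(v(1+v))$ if $v\le L$. Therefore
\[
tJ\le(1+1/L)(1+DP)^t+t(1+L)^t\log(1+1/\eps).
\]
Here $\log(1+1/\eps)\le h+1$ and
\[
1+L\le2+L^2/4\le e^{-L/2}(1+e^L)\le e^{-L/2}(1+DP).
\]
Since $t=h/L$ and $h(h+1)e^{-h/2}\le3$, we get $tJ\le(1+4/L)(1+DP)^t$.

Let $G_0=\frac Kt(1+1/\roo)^t$, so that $G_0\ge e^h/t$. We have $1+DP\le D(1+\eps)(1+1/\roo)$, and moreover
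\[
(1+\eps)^{2t}\le e^{2he^{-h}/L}\le e^{0.8/L},\qquad
2\log(1/\eps)\le\frac{2h^2e^{-h}}LG_0\le\frac{1.1}LG_0.
\]
Hence $G+2\log(1/\eps)\le D^te^{0.8/L}(1+5.1/L)G_0\le D^t/\omega$, and Lemma \ref{lem:mom} gives the first inequality. The second one holds because $\log D\le D^t/t\le D^t/\omega$.
\end{proof}

For regular measures the factors $D^t$ and $(1+\roo)^t$, which are exponential in the dimension, can be removed. We select the holes by the rule of C\'ordoba and Fefferman \cite{CF} and, like Stein and Str\"omberg \cite{SS}, enlarge balls by factors $1+O(1/s)$.

\begin{proposition}\label{prop:reg}
There is an absolute constant $c>0$ such that if $\mu$ is $s$-regular, $K=b_\mu/a_\mu$ and $1<D\le2$, then
\[
\delta_\mu(\roo,D)\ge\frac{c\,\roo^s}{K(\log D+\roo+1/s)}.
\]
\end{proposition}

\begin{proof}
For $s<1$ this follows from Proposition \ref{prop:doub}. Let $s\ge1$, $\eps=1/s$ and $R<r_\mu/4$. We may assume that $\mu(F(R))<\infty$, and then $F$ is totally bounded. For each $j$ with $r_j\le R$, choose a finite $\eps r_j$-dense subset of $F^j$, and consider only the holes $H(x,j)$ of these points. For $w\in F^j(\eps r_j)$, let $H^j_w$ be the hole of the first such point within distance $2\eps r_j$ of $w$. Then
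\begin{equation}\label{near}
H^j_w\subset B\bigl(w,(1+2\eps)r_j\bigr).
\end{equation}

List the holes in order of nonincreasing radius, and keep a hole if at least half of its measure lies outside the holes kept before it. In this proof $B(y_i,u_i)$ denotes the $i$th kept hole and $E_i$ its part outside the earlier ones. The sets $E_i$ are disjoint subsets of $F(R)$, and $\mu(E_i)\ge\frac12a_\mu u_i^s$. Every listed hole has at least half of its measure in the union of those $E_i$ for which $u_i$ is at least its radius. Thus by \eqref{range}
\[
\mu\bigl(F^j(\eps r_j)\bigr)\le2\sum_{i:\,\eps u_i\le r_j\le Pu_i}I_{ij},\qquad
I_{ij}=\int_{F^j(\eps r_j)}\frac{\mu(H^j_w\cap E_i)}{\mu(H^j_w)}\,d\mu(w).
\]

We bound $I_{ij}$ in two ways, using $(1+2\eps)^sP^s\le e^3\roo^{-s}$. Fubini's theorem and \eqref{near} give
\[
I_{ij}\le\frac{b_\mu(1+2\eps)^sr_j^s}{a_\mu(r_j/P)^s}\mu(E_i)\le e^3K\roo^{-s}\mu(E_i).
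\]
Also, the integrand is at most $1$ and vanishes outside $B(y_i,(1+2\eps)r_j+u_i)$. With $v=r_j/(Pu_i)$, this gives
\[
I_{ij}\le b_\mu(1+2\eps)^s(r_j+u_i)^s\le2e^3K\roo^{-s}(v+\roo)^s\mu(E_i).
\]
For fixed $i$, the numbers $v$ are distinct integer powers of $D$ in $[\roo/(2s),1]$. As $\phi(v)=\min\{1,(v+\roo)^s\}$ is nondecreasing, \eqref{pack} holds with
\[
G=4e^3K\roo^{-s}\Bigl(\log D+\int_{\roo/(2s)}^1\phi(v)\,\frac{dv}v\Bigr).
\]
The integral over $[\frac14,1]$ is at most $4(\roo+1/s)$. On the remaining interval $\phi(v)\le(\frac34)^{s-1}(v+\roo)$, so that this part contributes at most
\[
(\tfrac34)^{s-1}\bigl(\tfrac14+\roo\log(2s/\roo)\bigr)\le C/s
\]
for an absolute constant $C$. Finally, $2\log(D/\eps)\le2\log(2s)\le C2^s/s\le C\roo^{-s}/s$. Lemma \ref{lem:mom} completes the proof.
\end{proof}

\section{Dimension estimates for porous sets and measures}

We continue to assume that $\mu$ is $(K,t)$-homogeneous. The next two lemmas convert decay exponents into dimension estimates.

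\begin{lemma}\label{lem:set}
If $A$ is mean $(\roo,p,D)$-porous, then
\begin{align*}
\dimh(A)&\le\sup_{x\in A}\ldim(\mu,x)-p\,\delta_\mu(\roo,D),\\
\dimp(A)&\le\sup_{x\in A}\udim(\mu,x)-p\,\delta_\mu(\roo,D).
\end{align*}
\end{lemma}

\begin{proof}
Let $\delta$ be a decay exponent for $(\roo',D)$, where $\roo'<\roo$, and form the sets $F^j$ using $\roo'$. Fix $0<p'<p$ and $R<r_\mu/4$. By \eqref{her} and separability, $A$ is a countable union of nonempty sets $F$ with two properties: $F$ lies in a ball of radius $R$, and for all large $k$ each point of $F$ belongs to at least $p'k$ of the sets $F^j$ with $r_k\le r_j\le R$. By \eqref{decay}, $\mu(F(r))\le Cr^\eta$ for small $r$, where $\eta=p'\delta$.

For $\beta>0$ put $F_k=\{x\in F:\mu(B(x,2^{-k}))\ge2^{-k\beta}\}$. For large $k$, a maximal disjoint family of balls of radius $2^{-k}$ centred in $F_k$ has at most $C'2^{k(\beta-\eta)}$ members, and the doubled balls cover $F_k$.

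If $\beta>\sup_A\ldim(\mu,\cdot)$, each point of $F$ lies in infinitely many $F_k$. Hence $\beta\ge\eta$, and summing over large $k$ gives $\mathcal H^\alpha(F)=0$ for all $\alpha>\beta-\eta$. If $\beta>\sup_A\udim(\mu,\cdot)$, then $F=\bigcup_m\bigcap_{k\ge m}F_k$, and $\dimm(\bigcap_{k\ge m}F_k)\le\beta-\eta$ for each $m$. Both claims follow.
\end{proof}

For measures we apply \eqref{decay} to the heavy balls in a long block of scales. Passing to heavy balls is an idea of \cite{KRS}. Accumulating the gain along a tree of cubes is in the spirit of the entropy averages of \cite{Sh}.

\begin{lemma}\label{lem:meas}
If $\nu$ is mean $(\roo,p,D)$-porous, then for $\nu$-almost all $x$
\begin{equation}\label{ratio}
\liminf_{r\downarrow0}\frac1{\log(1/r)}\log\frac{\nu(B(x,r))}{\mu(B(x,r))}\ge p\,\delta_\mu(\roo,D).
\end{equation}
\end{lemma}

\begin{proof}
Let $\roo'<\roo''<\roo$, and let $\delta$ be a decay exponent for $(\roo',D)$ with constants $\eps$ and $C$. The sets $F^j$ are formed using $\roo'$. Fix $j_0\in\N$ with $(\roo''-\roo')D^{j_0}\ge3$. Let $M>j_0$ be an integer so large that $\lambda=D^{-M}\le\frac1{10}$.

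By \cite[Theorem 2.1]{KRS2}, the doubling space $X$ has nested countable Borel partitions $\QQ_k$ such that each $Q\in\QQ_k$ has a point $z_Q$ with
\[
B(z_Q,\lambda^k/3)\subset Q\subset B(z_Q,2\lambda^k).
\]
Put $B_Q=B(z_Q,3\lambda^k)$, and let $Q_k(x)$ be the member of $\QQ_k$ containing $x$. We consider only $k\ge k_0$, where $k_0\ge1$ and $4\lambda^{k_0}<r_\mu$. If $Q'$ is a child of $Q$, then $B_{Q'}\subset B_Q$.

Let $0<\xi<1$, to be chosen below. A child $Q'$ of $Q\in\QQ_k$ is \emph{heavy} if $\nu(B_{Q'})>\xi\nu(B_Q)$, and \emph{light} otherwise. Let $F$ consist of the points $z_{Q'}$ of the heavy children of $Q$, and put
\[
n(Q')=\#\{j:kM<j\le(k+1)M\text{ and }z_{Q'}\in F^j\}.
\]
For $1\le\ell\le M$ we may, by \eqref{her}, apply \eqref{decay} to $F_\ell=\{z_{Q'}:n(Q')=\ell\}$ with $R=\lambda^k$. Since the balls $B(z_{Q'},\eps\lambda^{k+1}/3)$ are disjoint, we get
\[
\sum_{n(Q')=\ell}\mu(Q')\le K(6/\eps)^t\mu\bigl(F_\ell(\eps\lambda^{k+1})\bigr)\le K(6/\eps)^tCD^{-\delta\ell}\mu(B_Q).
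\]
As $\mu(B_Q)\le9^tK\mu(Q)$, there is $C_1\ge1$, independent of $Q$, $M$ and $\xi$, such that the sum over all children satisfies
\[
\sum_{Q'}D^{\delta n(Q')}\mu(Q')\le C_1M\mu(Q).
\]
Write $S_k(x)=\sum_{l=k_0+1}^kn(Q_l(x))$. Iteration gives $\int_QD^{\delta S_k}\,d\mu\le(C_1M)^k\mu(Q)$ for $Q\in\QQ_{k_0}$. Hence the points $x\in Q$ violating
\begin{equation}\label{bc}
\nu(Q_k(x))\ge k^{-2}(C_1M)^{-k}D^{\delta S_k(x)}\mu(Q_k(x))
\end{equation}
form a set of $\nu$-measure at most $k^{-2}\mu(Q)$. By the Borel--Cantelli lemma, $\nu$-almost every $x$ satisfies \eqref{bc} for all large $k$.

It remains to bound $S_k(x)$ from below at such points. Let $l_k$ be the number of light cubes among $Q_{k_0+1}(x),\dots,Q_k(x)$. Then $\nu(Q_k(x))\le\xi^{l_k}\nu(B_{Q_{k_0}(x)})$, whereas \eqref{hom} gives $\mu(Q_k(x))\ge c(x)\lambda^{kt}$ with $c(x)>0$. By \eqref{bc},
\[
\limsup_{k\to\infty}\frac{l_k}k\le\frac{\log(C_1M\lambda^{-t})}{\log(1/\xi)}.
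\]
Choose $\xi$ so that the right-hand side is at most $1/M$.

Suppose that $Q'=Q_{k+1}(x)$ is a heavy child of $Q$, that $kM<j\le(k+1)M-j_0$, and that $\por(\nu,x,r_j,\xi)>\roo''$. Then there is $y$ with $d(x,y)\le(1-\roo'')r_j$ and $\nu(B(y,\roo''r_j))\le\xi\nu(B_Q)$. This ball cannot contain $B_{Q''}$ for any heavy child $Q''$ of $Q$. Therefore
\[
\dist(y,F)\ge\roo''r_j-3\lambda^{k+1}\ge\roo'r_j.
\]
Also $d(z_{Q'},y)\le d(x,y)+2\lambda^{k+1}\le(1-\roo')r_j$, so $j$ is counted in $n(Q')$. Thus at most $j_0$ porous scales are lost at a heavy step, and at most $M$ at a light one. Mean porosity now gives $\liminf_kS_k(x)/k\ge pM-j_0-1$ for $\nu$-almost all $x$.

If $4\lambda^k\le r<4\lambda^{k-1}$ and $k$ is large, then $Q_k(x)\subset B(x,r)$, and $\mu(B(x,r))/\mu(Q_k(x))$ is bounded independently of $k$. By \eqref{bc}, the left-hand side of \eqref{ratio} is almost everywhere at least
\[
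\delta\Bigl(p-\frac{j_0+1}M\Bigr)-\frac{\log(C_1M)}{M\log D}.
\]
Letting $M\to\infty$ and then $\delta\to\delta_\mu(\roo,D)$ along a sequence finishes the proof.
\end{proof}

We can now prove the main estimates.

\begin{theorem}\label{thm:reg}
There is an absolute constant $c>0$ with the following property. Let $\mu$ be $s$-regular on $X$, let $K=b_\mu/a_\mu$, and let $S$ be a subset of $X$ or a measure on $X$. If $S$ is $\roo$-porous, then
\begin{equation}\label{m1}
\dimp(S)\le s-\omega(K,s,\roo)
\end{equation}
and
\begin{equation}\label{m2}
\dimp(S)\le s-cK^{-1}\min\{s,1/\roo\}\roo^s.
\end{equation}
If $S$ is mean $(\roo,p,D)$-porous and $1<D\le2$, then
\begin{equation}\label{m3}
\dimp(S)\le s-\frac{c\,p\,\roo^s}{K(\log D+\roo+1/s)}.
\end{equation}
\end{theorem}

\begin{proof}
The local dimension of $\mu$ is $s$ everywhere. Lemmas \ref{lem:set} and \ref{lem:meas} therefore give $\dimp(S)\le s-p\,\delta_\mu(\roo,D)$, and \eqref{m3} follows from Proposition \ref{prop:reg}. For porous $S$, take $p=1$ and let $D\downarrow1$ in Propositions \ref{prop:doub} and \ref{prop:reg}.
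\end{proof}

\begin{theorem}\label{thm:doub}
Let $\mu$ be $(K,t)$-homogeneous on $X$. There is a set $N\subset X$ with $\mu(N)=0$ such that, for all $\roo$, every $\roo$-porous set $A\subset X\setminus N$ satisfies
\begin{align*}
\dimh(A)&\le\dimh(X)-\omega(K,t,\roo),\\
\dimp(A)&\le\dimp(X)-\omega(K,t,\roo).
\end{align*}
For mean $(\roo,p,D)$-porous sets $A\subset X\setminus N$ the same holds with $\frac13pD^{-t}\omega(K,t,\roo)$ in place of $\omega(K,t,\roo)$.
\end{theorem}

\begin{proof}
Let $N$ be the set of $x$ for which $\ldim(\mu,x)>\dimh(X)$ or $\udim(\mu,x)>\dimp(X)$. The estimates follow from Lemma \ref{lem:set} and Proposition \ref{prop:doub}, with $D\downarrow1$ in the porous case.

By \cite[Lemma 4.10]{J}, a doubling measure satisfies $\udim(\mu,x)\le\dimp(X)$ almost everywhere. The points with $\ldim(\mu,x)>\dimh(X)$ are covered by countably many sets
\[
Z=\{x:\mu(B(x,r))\le r^\beta\text{ for all }0<r<1/k\},\qquad\beta>\dimh(X).
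\]
Since $\mathcal H^\beta(Z)=0$, we can cover $Z$ by balls centred in $Z$ for which the sum of the $\beta$th powers of the radii is arbitrarily small. Thus $\mu(Z)=0$, and so $\mu(N)=0$.
\end{proof}

\begin{remarks}
(1) Taking $K=c_\mu$ and $t=\log_2c_\mu$ gives \eqref{i3}. The exceptional set cannot be omitted, by \cite[Example 4.8]{J}.

(2) Suppose that $\por(A,x,r)\ge\roo$ for all $x\in A$ and $0<r<r_p$. Applying \eqref{decay} to $A\cap B(z,R)$, we get for every $\delta<\omega(K,t,\roo)$
\[
\mu\bigl((A\cap B(z,R))(r)\bigr)\le C(r/R)^\delta\mu(B(z,2R))
\]
whenever $0<r\le R<\min\{r_p,r_\mu/4\}$. In a regular space, \eqref{m1} therefore also bounds the Minkowski and Assouad dimensions of totally bounded uniformly porous sets.
\end{remarks}

\section{Sharpness in regular spaces}

Let $\Delta(s,K,\roo)$ be the infimum of $s-\dimp(A)$ over all $\roo$-porous subsets $A$ of spaces carrying an $s$-regular measure with $b_\mu/a_\mu\le K$. To bound it from above we attach $s$-dimensional pieces to a Cantor set of slightly smaller dimension, as in the tree of \cite[Remark 4.12(3)]{J}. The following load balancing lemma, suggested by consistent hashing, lets us place the pieces with almost no waste.

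\begin{lemma}\label{lem:q}
Let $M\ge2$ and $I=\{1,\dots,M\}$. There is a symmetric function $q\colon I\times I\to I$, equal to $1$ exactly on the diagonal, such that for all $j\in I$ and all integers $1\le l<M$:
\begin{enumerate}
\item at most $l$ elements $i$ satisfy $q(i,j)\le l$;
\item some $i\le\lceil M/l\rceil$ satisfies $q(i,j)\le l$.
\end{enumerate}
\end{lemma}

\begin{proof}
At stage $l=1,\dots,M-1$ we partition $I$ into classes $C_i\ni i$, $i\le\lceil M/l\rceil$, each with at most $l$ members. At stage $1$ the classes are singletons. To reach stage $l$, dissolve the classes with $i>\lceil M/l\rceil$ and distribute their members among the others. There is room since $l\lceil M/l\rceil\ge M$. Let $q(i,j)$ be the first stage at which $j\in C_i$ or $i\in C_j$, and let $q(i,j)=M$ if there is none.

Property (2) is clear. For (1), let $l'\le l$ be the last stage up to $l$ at which $C_j$ exists. Until then $j$ belongs only to $C_j$, which has lost no members and has at most $l'$ of them. At each of the next $l-l'$ stages, $j$ joins at most one new class.
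\end{proof}

\begin{example}\label{ex}
Let $0<\roo<\frac12$, $0<\alpha<s$ and $2\le M\le2^{\alpha+1}$. Put
\[
\lambda=M^{-1/\alpha},\qquad\sigma=\frac\roo{1-\roo},\qquad\kappa=\frac{\sigma^s}{1-\sigma^s},
\]
and
\[
S=\sum_{j=1}^{M-1}\Bigl(\frac{\lceil M/j\rceil}M\Bigr)^{s/\alpha},\qquad W=\frac{\kappa S}{1-\lambda^{s-\alpha}}.
\]
We construct a space $X$, a $\roo$-porous set $A\subset X$ with $\dimh(A)=\dimp(A)=\alpha$, and a measure $\mu$ such that for all $z\in X$ and $0<r<1$
\begin{equation}\label{exreg}
\min\{1,W\lambda^s\}\le\frac{\mu(B(z,r))}{r^s}\le\max\{2,\,W+\kappa S\lambda^{-s}+1+\kappa\}.
\end{equation}

Let $A=I^\N$. If $x$ and $x'$ first differ at position $k\ge1$, put
\[
d_A(x,x')=\bigl(q(x_k,x'_k)M^{-k}\bigr)^{1/\alpha}\in(\lambda^k,\lambda^{k-1}].
\]
This is a metric. Indeed, if three points all separate at the same position, the ratios of their distances are at most $(M/2)^{1/\alpha}\le2$. Otherwise the two largest distances are equal. For $\lambda^k\le r<\lambda^{k-1}$, Lemma \ref{lem:q}(1) shows that a ball of radius $r$ is a union of at least one and at most $(r/\lambda^k)^\alpha$ cylinders of length $k$, all inside one cylinder of length $k-1$. So the uniform Bernoulli measure is $\alpha$-regular, and $A$ has the stated dimensions.

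Call a finite word $w$ \emph{marked} if it is empty or its last letter is not $1$, and put $x_w=w111\cdots$. These points are distinct. Let $r_\emptyset=1$. If $w$ has length $k$ and last letter $i\ge2$, let
\[
r_w=\bigl(\lceil M/(i-1)\rceil M^{-k}\bigr)^{1/\alpha}\in(\lambda^k,\lambda^{k-1}].
\]
We claim that for all $x\in A$ and $0<r<1$ some marked word $w$ satisfies
\begin{equation}\label{excov}
d_A(x,x_w)\le r\le r_w.
\end{equation}
Let $\lambda^k\le r<\lambda^{k-1}$ and $l=\lfloor M^kr^\alpha\rfloor$. Choose $i\le\lceil M/l\rceil$ with $q(i,x_k)\le l$. The point $x_1\cdots x_{k-1}i111\cdots$ is within distance $r$ of $x$, and it equals $x_w$ for a marked word $w$. If $i=1$, then $w$ is shorter than $k$, and $r_w\ge\lambda^{k-1}$. If $i\ge2$, then $l<M/(i-1)$, so $M^kr_w^\alpha\ge l+1$. This proves \eqref{excov}.

For each marked word $w$ and each integer $m\ge1$, let $Y_{w,m}$ be a copy of $\{0,1\}^\N$, and give it the \emph{size} $u=\sigma^mr_w$. Two of its points first differing at position $j\ge1$ are at distance $u2^{-j/s}$. Equip $Y_{w,m}$ with the uniform measure of total mass $u^s$. Let $X$ be the disjoint union of $A$ and these pieces, and let $\mu$ be the sum of these measures. For $z\in Y_{w,m}$ put $\pi(z)=x_w$ and let $u(z)$ be the size of the piece. For $z\in A$ put $\pi(z)=z$ and $u(z)=0$. If $z$ and $z'$ do not lie in a common piece, define
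\[
d(z,z')=\max\{u(z),u(z'),d_A(\pi(z),\pi(z'))\}.
\]
Then $d$ separates points and is the maximum of an ultra-pseudometric and the pull-back of $d_A$. Hence it is a metric.

Given $x$, $r$ and $w$ as in \eqref{excov}, choose $m$ with $\sigma r\le\sigma^mr_w\le r$. Any $y\in Y_{w,m}$ has $d(x,y)\le r$ and $\dist(y,A)\ge\sigma r$. Thus $\por(A,x,r/(1-\roo))\ge\roo$, and $A$ is $\roo$-porous.

We turn to \eqref{exreg}. If $r<u(z)$, the ball lies in one piece and has measure between $r^s$ and $2r^s$. Otherwise its measure is that of all pieces $Y_{w,m}$ of size at most $r$ with $d_A(x_w,\pi(z))\le r$. Let $\lambda^k\le r<\lambda^{k-1}$. The pieces whose words properly extend a given word of length $k$ have size at most $r$ and total mass
\[
\kappa S\lambda^{ks}\sum_{j\ge0}(M\lambda^s)^j=W\lambda^{ks}.
\]
Hence words longer than $k$ contribute at least $W\lambda^{ks}\ge W\lambda^sr^s$ and at most $(r/\lambda^k)^\alpha W\lambda^{ks}\le Wr^s$. Words of length $k$ contribute at most $\kappa S\lambda^{(k-1)s}\le\kappa S\lambda^{-s}r^s$. At most one shorter word occurs, and it contributes at most $r^s/(1-\sigma^s)=(1+\kappa)r^s$. This gives \eqref{exreg}.
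\end{example}

Set $\Theta_M=(M\log M)^{-1}\sum_{j=1}^{M-1}\lceil M/j\rceil$. Then $\Theta_2=1/\log2$ and $\Theta_M\le1+2/\log M$.

\begin{theorem}\label{thm:sharp}
If $M$ is an integer with $2\le M<\min\{K-1,2^{s+1}\}$, then
\[
\frac sK\le\liminf_{\roo\downarrow0}\frac{\Delta(s,K,\roo)}{\roo^s}\le\limsup_{\roo\downarrow0}\frac{\Delta(s,K,\roo)}{\roo^s}\le\Theta_M\frac s{K-1}.
\]
Moreover, if $s\ge1$, $K\ge11$ and $\roo\le1/(4s)$, then
\[
c\,\frac sK\roo^s\le\Delta(s,K,\roo)\le6\,\frac sK\roo^s,
\]
where $c>0$ is absolute.
\end{theorem}

\begin{proof}
The lower bounds come from Theorem \ref{thm:reg}. For the first upper bound, fix $M<W_0<K-1$ and take $\alpha=s-\Theta_Ms\roo^s/W_0$ in Example \ref{ex}. As $\roo\to0$,
\[
\kappa\sim\roo^s,\quad S\to\Theta_M\log M,\quad 1-\lambda^{s-\alpha}\sim\frac{s-\alpha}s\log M,\quad\lambda^s\to\frac1M.
\]
Hence $W\to W_0$, and for small $\roo$ we may take $a_\mu=1$ and $b_\mu=K$ by \eqref{exreg}. Now let $W_0\uparrow K-1$.

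For the second upper bound, let $M=2$ and $W_0=(K-3)/2\ge4$, and define $\alpha$ by $s/\alpha=1+\kappa/W_0$. Then $S=1$, $\kappa\le\min\{\frac12,2\roo^s\}$ and $\lambda^{-s}\le3$. Furthermore, $W=\kappa/(1-2^{-\kappa/W_0})$ lies between $W_0$ and $2W_0$. Again we may take $a_\mu=1$ and $b_\mu=K$, and $s-\alpha\le s\kappa/W_0\le6s\roo^s/K$.
\end{proof}

\section{Porosity and covering density}

In this section $X$ is $\R^n$ with an arbitrary norm, and $\mu=|\cdot|$ is Lebesgue measure, normalized by $|B(0,1)|=1$. Cubes are closed and parallel to the axes.

Let $T\ge1$. A finite family of pairs $(y_i,\tau_i)\in\R^n\times[1,T]$ is a \emph{$T$-cover} of a cube $Q$ if, for each $r\in[1,T]$, the balls $B(y_i,r)$ with $\tau_i\ge r$ cover $Q$. Define
\[
\theta_T=\inf|Q|^{-1}\sum_i\tau_i^n,
\]
the infimum being over all cubes and their $T$-covers. Then $\theta=\theta_1$ is the usual least density of a covering of $\R^n$ by translates of the unit ball. Taking all $\tau_i=T$ shows that $\theta_T\le T^n\theta$, and clearly $\theta_T\ge\theta\ge1$.

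Let $\Delta_X(\roo)$ be the infimum of $n-\dim(A)$ over all $\roo$-porous sets $A\subset X$. Here $\dim$ may be either $\dimh$ or $\dimp$; the proofs below cover both choices.

\begin{lemma}\label{lem:low}
For all $T\ge1$, we have $\liminf_{\roo\downarrow0}\roo^{-n}\Delta_X(\roo)\ge\theta_T/(\log T+1/n)$.
\end{lemma}

\begin{proof}
Fix $0<\eps<\frac12$ and let $D=1+\eps$. Choose a cube $Q$ centred at $0$ so large that $Q'=Q+B(0,3T)$ satisfies $|Q'|\le(1+\eps)|Q|$. Choose $\Lambda$ with $Q'\subset B(0,\Lambda)$.

Let $F$ be a bounded set with $F^j=F$ whenever $r_j\le R$. Take the holes $H_i=B(y_i,u_i)$ of \eqref{vit} and put $R_i=DPu_i$. Then
\begin{equation}\label{mass}
\sum_iR_i^n\le(1+\eps)^{2n}\roo^{-n}|F(R)|.
\end{equation}
Moreover, for all $x\in F$ and $0<r'\le R$, the ball $B(x,r')$ meets some $H_i$ with $R_i\ge r'$. For $0<r\le R/T$, split $F(\eps r)$ into
\[
U_r=\{w:w+rQ'\subset F(\eps r)\}\quad\text{and}\quad V_r=F(\eps r)\setminus U_r.
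\]

Let $w\in U_r$, $z\in w+rQ$ and $r\le r'\le Tr$. Pick $x\in F$ with $d(x,z)<\eps r$, and then $H_i$ as above. If $u_i>\eps r$, then $H_i$ contains a ball of radius $\eps r$ meeting $B(x,r')$. The centre of this ball lies in $w+rQ'$ but not in $F(\eps r)$, which is impossible. Hence $u_i\le\eps r$, so that $d(z,y_i)\le(1+2\eps)r'$ and $y_i\in w+rQ'$.

It follows that, after scaling space by $1/((1+2\eps)r)$, the finitely many points $y_i\in w+rQ'$ with $R_i\ge r$, together with the numbers $\tau_i=\min\{R_i/r,T\}$, form a $T$-cover of the image of $w+rQ$. Therefore
\[
\theta_T(1+2\eps)^{-n}|Q|\le\sum_{i:\,R_i\ge r,\ y_i\in w+rQ'}\min\{R_i/r,T\}^n.
\]
Integrating over $w\in U_r$ gives
\[
\theta_T|U_r|\le(1+2\eps)^{n+1}\sum_{i:\,R_i\ge r}\min\{R_i,Tr\}^n.
\]
Since $\int_0^{R_i}\min\{R_i,Tr\}^n\,dr/r=(\log T+1/n)R_i^n$, we obtain from \eqref{mass}
\[
\int_0^{R/T}|U_r|\,\frac{dr}r\le\Gamma\roo^{-n}|F(R)|,\qquad\Gamma=(1+2\eps)^{3n+1}\frac{\log T+1/n}{\theta_T}.
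\]

If $w\in V_r$, then by continuity some point of $B(w,\Lambda r)$ is at distance exactly $\eps r$ from $F$. So $B(w,(\Lambda+1)r)$ contains a ball of radius $\eps r/2$ lying in
\[
Z_r=\{z:\eps r/2\le\dist(z,F)\le3\eps r/2\}\subset F(R).
\]
Fubini's theorem gives $|V_r|\le(2(\Lambda+1)/\eps)^n|Z_r|$ and $\int_0^R|Z_r|\,dr/r\le|F(R)|\log3$. Estimating $|F(\eps r)|\le|F(R)|$ for $R/T\le r\le R$, we conclude that
\[
\log D\sum_{j:\,r_j\le R}|F(\eps r_j/D)|\le\int_0^R|F(\eps r)|\,\frac{dr}r\le(\Gamma\roo^{-n}+C)|F(R)|,
\]
where $C$ is independent of $F$, $R$ and $\roo$.

Our hypothesis on $F$ passes to subsets and to smaller $R$. Lemma \ref{lem:mom}, with $\eps/D$ in place of $\eps$, now gives $\dimm(F)\le n-(\Gamma\roo^{-n}+C')^{-1}$, with $C'$ independent of $\roo$. A $\roo$-porous set is a countable union of such sets $F$, formed with any given $\roo'<\roo$. Hence $\Delta_X(\roo)\ge(\Gamma\roo^{-n}+C')^{-1}$. Let $\roo\to0$ and then $\eps\to0$.
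\end{proof}

The converse uses a blow-up of the kind found in Furstenberg's work on microsets \cite{Fu}.

\begin{lemma}\label{lem:up}
For all $T>1$, we have $\limsup_{\roo\downarrow0}\roo^{-n}\Delta_X(\roo)\le\theta_T/\log T$.
\end{lemma}

\begin{proof}
Let $\vartheta>\theta_T$, and take a $T$-cover of a cube $Q$ with $\sum_i\tau_i^n\le\vartheta|Q|$. Extend it periodically along the tiling by translates of $Q$. Put $\sigma=\roo/(1-\roo)$, and let $U$ be the union of the open balls with centres $y_i$ and radii $\sigma\tau_i$ in the periodic family. The density of $U$ is at most $\vartheta\sigma^n$. Let $\roo$ be small, put $\beta=1-\vartheta\sigma^n$, and fix $0<\alpha<n+\log\beta/\log T$. It suffices to find a $\roo$-porous set of Hausdorff dimension at least $\alpha$.

Let $A_0=B(0,1)$ and $A_k=A_{k-1}\setminus(v_k+T^{-k}U)$. By averaging over a period, we can choose $v_k$ so that $|A_k|\ge\beta|A_{k-1}|$. Put $h_k=2T^{-k}$. If $h_k\le r\le1$, then $T^j(1-\roo)r\in[1,T]$ for some $1\le j\le k$. Hence for each $x\in\R^n$ there is $y$ with
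\begin{equation}\label{holes}
d(x,y)\le(1-\roo)r\quad\text{and}\quad\dist(y,A_k)\ge\roo r.
\end{equation}

Let $F_k$ be a maximal $h_k$-separated subset of $A_k$, and for large $k$ put
\[
M_k=\sup\{r^{-\alpha}\#(F_k\cap B(z,r)):z\in\R^n,\ h_k\le r\le1\}.
\]
Since $M_k\ge\#F_k\ge\beta^kh_k^{-n}$, we have $M_kh_k^\alpha\to\infty$. Choose a ball $B(z_k,R_k)$ which attains at least half of the supremum. It contains at least $M_kh_k^\alpha/2$ and at most $(3R_k/h_k)^n$ points of $F_k$, so $R_k/h_k\to\infty$.

Let $\nu_k$ be the uniform probability measure on $(F_k\cap B(z_k,R_k)-z_k)/R_k$. Then $\nu_k(B(z,r))\le2r^\alpha$ for $h_k/R_k\le r\le1$. Pass to a subsequence converging weakly to $\nu$, and let $A=\spt(\nu)$. The mass distribution principle gives $\dimh(A)\ge\alpha$.

Every point of $A$ is the limit of a sequence of points of $\spt(\nu_k)$. Given $x\in A$ and $0<r\le1$, the rescaled form of \eqref{holes} provides, for large $k$, points of $B(x,(1-\roo)r)$ at distance at least $\roo r$ from $\spt(\nu_k)$. Any accumulation point of these is at distance at least $\roo r$ from $A$. Thus $A$ is $\roo$-porous.
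\end{proof}

\begin{theorem}\label{thm:norm}
For every norm on $\R^n$, the limits
\[
\gamma=\lim_{\roo\downarrow0}\frac{\Delta_X(\roo)}{\roo^n}=\lim_{T\to\infty}\frac{\theta_T}{\log T}
\]
exist and are equal, and $n\theta\le\gamma\le en\theta$.
\end{theorem}

\begin{proof}
The first claim follows by letting $T\to\infty$ in Lemmas \ref{lem:low} and \ref{lem:up}. For the bounds, take $T=1$ in Lemma \ref{lem:low} and $T=e^{1/n}$ in Lemma \ref{lem:up}, and use $\theta_T\le T^n\theta$.
\end{proof}

\begin{remarks}
(1) For the maximum norm $\theta=1$, so $n\le\gamma\le en$. For the Euclidean norm and $n\ge2$, the theorems of Coxeter, Few and Rogers \cite{CFR} and of Rogers \cite{Ro} give $cn\le\theta\le Cn\log n$ with absolute constants. Hence $cn^2\le\gamma\le eCn^2\log n$. Finding the order of growth of $\gamma$ is equivalent to finding that of the sphere covering density.

(2) Theorem \ref{thm:sharp} concerns small porosity. We have not shown that the factor $\min\{s,1/\roo\}$ in \eqref{m2} is optimal when $s\roo$ is large.
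\end{remarks}

\end{document}
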